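\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{main}{Theorem 1}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Gh}{\widehat{\mathbb{G}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\gh}{\widehat{\gamma}}

\title[Pure point/continuous decomposition by averaging]{Pure point/continuous decomposition of translation-bounded measures by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aujogue proved that almost every element of an ergodic system of translation-bounded measures is, in a unique way, the sum of two translation-bounded measures which carry the pure point part and the continuous part of the diffraction. We give a short proof of both existence and uniqueness, over any second countable locally compact Abelian group. The pure point summand is a limit of averages of translates, weighted by Fej\'er kernels. The proof needs no Kronecker factor, no disintegration and no spectral theorem. It also gives uniqueness when only the spectral types of the two summands are prescribed.
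\end{abstract}

\maketitle

\section{\textsf{Outline}}

The diffraction pattern of a solid consists of sharp spots over a diffuse background. In Hof's formalism \cite{Hof}, the solid is a translation-bounded measure $\Lambda$ on a locally compact Abelian (LCA) group $\G$, and its pattern is a positive measure $\gh$ on the dual group $\Gh$. The spots and the background are the two terms of the decomposition
\[
\gh=\gh_\p+\gh_\cc
\]
into a pure point measure and a continuous one. This suggests the following question.

\medskip
\noindent\textbf{Q.} \textit{Do these two terms come from two translation-bounded measures whose sum is $\Lambda$?}
\medskip

Aujogue \cite{Auj} showed that the answer is almost surely positive when $\Lambda$ is drawn from an ergodic system. Later, Baake and Strungaru \cite{BaaStr} constructed explicit splittings for Pisot--Vijayaraghavan inflations and for some random models. Lenz and Strungaru \cite{LenStr} proved that measures with mutually singular diffractions are orthogonal for the reflected Eberlein convolution, a fact close in spirit to the uniqueness of the splitting. For the general theorem we know of no proof other than the original one.

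\subsection*{\textsf{Overview of the content}}
We reprove the main result of \cite{Auj}, which is Theorem 1 there. Definitions are recalled in Sections \ref{sec:dyn} and \ref{sec:tb}.

\begin{main}[Aujogue]
Let $\G$ be a second countable LCA group, and let $\gh=\gh_\p+\gh_\cc$ be the diffraction of an ergodic system $(X,\G,m)$ of translation-bounded measures.
\begin{itemize}
\item[(i)] There are Borel factor maps $\Lambda\mapsto\Lambda_\p$ and $\Lambda\mapsto\Lambda_\cc$, onto ergodic systems of translation-bounded measures $(X_\p,\G,m_\p)$ and $(X_\cc,\G,m_\cc)$ with respective diffractions $\gh_\p$ and $\gh_\cc$, such that $\Lambda=\Lambda_\p+\Lambda_\cc$ almost everywhere.
\item[(ii)] These properties determine the two maps almost everywhere, and they determine the two systems.
\end{itemize}
\end{main}

The proof in \cite{Auj} builds the maximal Kronecker factor of $X$, disintegrates $m$ over it, and takes for $\Lambda_\p$ the barycenter of a fiber measure. The diffraction of $\Lambda_\p$ is then identified through the projection-valued measure of the system. For uniqueness, factor maps are converted into operators, whose polar decompositions are compared.

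Our proof replaces these steps by one observation. Convolving $\Lambda$ with a probability measure $\sigma$ preserves its translation bound and multiplies its diffraction by $|\widehat\sigma|^2$. So we choose probability measures $\sigma_n$ whose Fourier transforms tend to $1$ at the atoms of $\gh$ and to $0$ almost everywhere else, and we put
\[
\Lambda_\p=\lim_{n\to\infty}\Lambda*\sigma_n .
\]
Uniqueness holds because the same averages recover the pure point summand of any other decomposition. The whole argument is in Section \ref{sec:dec}. Besides elementary measure theory and the definition of diffraction, it uses only the existence of F\o lner sequences and the vague compactness of the set of measures with a given translation bound.

The tools are classical. The $\sigma_n$ are truncated kernels of Bochner--Fej\'er type \cite{Boc}. That an almost periodic component can be reached by averaging translates is familiar from the work of Eberlein \cite{Ebe} and from the Jacobs--de Leeuw--Glicksberg theory \cite{LeeGli}. Lemma \ref{lem:fejer} is essentially the fact that countable subgroups are saturated in the sense of Host, M\'ela and Parreau \cite{HMP}, and we claim no novelty for it. The effect of a single convolution on the diffraction appears as an example in \cite[\S6.5]{Auj}. None of these results is assumed below. Our contribution is to derive Theorem 1 from such averages. The further results of \cite{Auj}, on Meyer sets and on admissible operators, are not treated here.

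\section{\textsf{Generalities on dynamical systems}}\label{sec:dyn}

Throughout, $\G$ is a second countable LCA group, written additively, with Haar measure $dt$. The Haar measure of a set $A$ is $|A|$. The dual group $\Gh$ is also second countable and is written multiplicatively.

\subsection{\textsf{Systems and Borel factors}}
A \emph{system} $(X,\G,m)$ is a continuous action $(x,t)\mapsto x.t$ on a compact metrizable space, with an invariant Borel probability measure $m$. It is \emph{ergodic} if invariant Borel sets have measure $0$ or $1$. A \emph{Borel factor map} onto $(X',\G,m')$ is a Borel map $\pi:X\to X'$ which sends $m$ to $m'$ and satisfies, for each $t$, $\pi(x.t)=\pi(x).t$ almost everywhere. These conditions are unaffected by changing $\pi$ on a null set. As in \cite{Auj}, uniqueness of a factor system is understood with $X'$ equal to the support of $m'$.

\subsection{\textsf{F\o lner sequences}}
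Every $\sigma$-compact LCA group has a \emph{F\o lner sequence}, that is, compact sets $A_k$ of positive Haar measure with $|A_k\triangle(A_k+s)|/|A_k|\to0$ for every $s$. Any Van Hove sequence is one \cite{Sch}. We fix such a sequence in $\G$. For $\omega\in\Gh$ and $s\in\G$ we have
\[
|\omega(s)-1|\,\Big|\int_{A_k}\omega\,dt\Big|=\Big|\int_{A_k+s}\omega\,dt-\int_{A_k}\omega\,dt\Big|\leqslant|A_k\triangle(A_k+s)|,
\]
and therefore
\begin{equation}\label{eq:mean}
\lim_{k\to\infty}\frac1{|A_k|}\int_{A_k}\omega\,dt=
\begin{cases}1&\text{if }\omega=1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
In a countable discrete Abelian group $\mathcal E$, written multiplicatively, a F\o lner sequence consists of finite non-empty sets $F_j$ with $\#(F_j\cap\omega F_j)/\#F_j\to1$ for every $\omega\in\mathcal E$.

\section{\textsf{Translation-bounded measures}}\label{sec:tb}

\subsection{\textsf{Systems of translation-bounded measures}}
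For a complex Radon measure $\Lambda$ on $\G$ and $\phi\in\mathcal C_c(\G)$, put
\[
\N_\phi(\Lambda)=\int_\G\phi(-s)\,d\Lambda(s).
\]
These functions define the vague topology. By second countability there is a countable set $\mathcal D\subset\mathcal C_c(\G)$ such that the $\N_\phi$ with $\phi\in\mathcal D$ separate measures.

Let $V\subset\G$ be non-empty, open and relatively compact, and let $M>0$. The set
\[
\M_{V,M}=\{\Lambda\ :\ |\Lambda|(V+t)\leqslant M\text{ for all }t\in\G\}
\]
is compact and metrizable in the vague topology, and the action $\Lambda.t=\Lambda*\delta_t$ on it is continuous \cite[Theorem 2 and Proposition 2]{BaaLen}. A \emph{system of translation-bounded measures} is a system whose space is a compact invariant subset of some $\M_{V,M}$, with this action. (In \cite{Auj} a compact set with non-empty interior is used in place of $V$, which gives the same systems.)

If $\sigma$ is a compactly supported probability measure on $\G$, then
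\begin{equation}\label{eq:bound}
\Lambda\in\M_{V,M}\quad\Longrightarrow\quad\Lambda*\sigma\in\M_{V,M},
\end{equation}
because $|\Lambda*\sigma|(V+t)\leqslant\int|\Lambda|(V+t-s)\,d\sigma(s)\leqslant M$.

\subsection{\textsf{Diffraction}}
We write $\widehat\phi(\omega)=\int\overline\omega\,\phi\,dt$ and $\widehat\sigma(\omega)=\int\overline\omega\,d\sigma$. The \emph{diffraction} of a system $(X,\G,m)$ of translation-bounded measures is the unique positive Radon measure $\gh$ on $\Gh$ such that
\begin{equation}\label{eq:diff}
\int_X|\N_\phi|^2\,dm=\int_{\Gh}|\widehat\phi|^2\,d\gh\qquad\text{for all }\phi\in\mathcal C_c(\G).
\end{equation}
By polarization this is the definition used in \cite{Auj}. It goes back to Baake and Lenz, who show that $\gh$ exists and that, for ergodic $m$, it is the diffraction in Hof's sense of almost every $\Lambda$ \cite[Proposition 6, Lemma 7 and Theorem 5]{BaaLen}.

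Let $\sigma$ be a compactly supported complex measure on $\G$. Then $\phi*\sigma\in\mathcal C_c(\G)$, and Fubini's theorem gives $\N_\phi(\Lambda*\sigma)=\N_{\phi*\sigma}(\Lambda)$. In particular $\Lambda\mapsto\Lambda*\sigma$ is vaguely continuous. Formula \eqref{eq:diff}, applied to $\phi*\sigma$, reads
\begin{equation}\label{eq:filter}
\int_X|\N_\phi(\Lambda*\sigma)|^2\,dm(\Lambda)=\int_{\Gh}|\widehat\sigma|^2\,|\widehat\phi|^2\,d\gh .
\end{equation}

\section{\textsf{The decomposition of translation-bounded measures}}\label{sec:dec}

\subsection{\textsf{Fej\'er averages}}

\begin{lem}\label{lem:fejer}
Let $\nu$ be a positive Radon measure on $\Gh$, and $\mathcal S$ its set of atoms. There are compactly supported probability measures $\sigma_n$ on $\G$ such that $\widehat\sigma_n\to\mathbb I_{\mathcal S}$ $\nu$-almost everywhere.
\end{lem}

\begin{proof}
Since $\nu$ is $\sigma$-finite, we may replace it by a finite measure with the same null sets. The group $\mathcal E\subset\Gh$ generated by $\mathcal S$ is countable, so $\mathbb I_{\mathcal E}=\mathbb I_{\mathcal S}$ almost everywhere.

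Take a finite non-empty set $F\subset\mathcal E$ and let $P_F=\big|\sum_{\chi\in F}\chi\big|^2$. Expanding the square and using \eqref{eq:mean}, we get for every $\omega\in\Gh$
\[
\lim_{k\to\infty}\frac1{|A_k|}\int_{A_k}\overline\omega\,P_F\,dt
=\#\{(\chi,\chi')\in F^2:\chi=\omega\chi'\}=\#(F\cap\omega F).
\]
For $\omega=1$ this limit is $\#F>0$. So for large $k$ we can normalize $\mathbb I_{A_k}P_F\,dt$ to a probability measure $\sigma_{F,k}$, and
\[
\lim_{k\to\infty}\widehat\sigma_{F,k}(\omega)=\frac{\#(F\cap\omega F)}{\#F}.
\]
The right side vanishes for $\omega\notin\mathcal E$. For $\omega\in\mathcal E$ it tends to $1$ as $F$ runs through a F\o lner sequence of the discrete group $\mathcal E$. All these functions are bounded by $1$ in modulus. By dominated convergence, used twice, $\mathbb I_{\mathcal E}$ lies in the $L^1(\nu)$-closure of the functions $\widehat\sigma_{F,k}$. Hence some sequence of them converges to $\mathbb I_{\mathcal E}$ in $L^1(\nu)$, and a subsequence converges almost everywhere.
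\end{proof}

\subsection{\textsf{Existence of the decomposition}}

\begin{proof}[Proof of Theorem 1(i)]
Say $X\subset\M_{V,M}$. Take $\mathcal S$ and $(\sigma_n)$ from Lemma \ref{lem:fejer} with $\nu=\gh$, so that $\gh_\p=\mathbb I_{\mathcal S}\,\gh$ and $\gh_\cc=(1-\mathbb I_{\mathcal S})\,\gh$.

\smallskip
\emph{Convergence.} For $\phi\in\mathcal C_c(\G)$, dominated convergence gives $\widehat\sigma_n\widehat\phi\to\mathbb I_{\mathcal S}\widehat\phi$ in $L^2(\gh)$. By \eqref{eq:filter} with $\sigma=\sigma_n-\sigma_l$, the functions $\Lambda\mapsto\N_\phi(\Lambda*\sigma_n)$ therefore form a Cauchy sequence in $L^2(m)$. After a diagonal extraction we may assume that, for almost every $\Lambda$, they converge at $\Lambda$ for all $\phi\in\mathcal D$. For such a $\Lambda$ the sequence $\Lambda*\sigma_n$ has at most one cluster point. By \eqref{eq:bound} it stays in the compact set $\M_{V,M}$, so it converges. Define
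\[
\Lambda_\p=\begin{cases}\lim_n\Lambda*\sigma_n&\text{if the limit exists,}\\ 0&\text{otherwise,}\end{cases}
\qquad\qquad\Lambda_\cc=\Lambda-\Lambda_\p .
\]

\emph{The factors.} The maps $\Lambda\mapsto\Lambda*\sigma_n$ are continuous and commute with translations. Hence $\Lambda\mapsto\Lambda_\p$ and $\Lambda\mapsto\Lambda_\cc$ are Borel maps from $X$ to $\M_{V,2M}$ which commute with translations at every point. The images $m_\p$ and $m_\cc$ of $m$ are thus invariant. They are ergodic, since preimages of invariant sets are invariant. Let $X_\p$ and $X_\cc$ be their supports. After a change on a null set, the two maps take their values in $X_\p$ and $X_\cc$, and they are Borel factor maps.

\smallskip
\emph{Their diffractions.} For any $\phi\in\mathcal C_c(\G)$, the Cauchy sequence $\N_\phi(\Lambda*\sigma_n)$ converges to $\N_\phi(\Lambda_\p)$ almost everywhere, hence in $L^2(m)$. So \eqref{eq:filter}, with $\sigma=\sigma_n$ and then with $\sigma=\delta_0-\sigma_n$, gives
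\begin{align*}
\int_{X_\p}|\N_\phi|^2\,dm_\p&=\lim_n\int|\widehat\sigma_n|^2\,|\widehat\phi|^2\,d\gh=\int|\widehat\phi|^2\,d\gh_\p,\\
\int_{X_\cc}|\N_\phi|^2\,dm_\cc&=\lim_n\int|1-\widehat\sigma_n|^2\,|\widehat\phi|^2\,d\gh=\int|\widehat\phi|^2\,d\gh_\cc .
\end{align*}
By \eqref{eq:diff}, the two systems have diffractions $\gh_\p$ and $\gh_\cc$.
\end{proof}

\begin{rem}
Ergodicity of $m$ was used only to obtain ergodicity of $m_\p$ and $m_\cc$. The rest of the proof applies to any invariant probability measure.
\end{rem}

\subsection{\textsf{Uniqueness of the decomposition}}

Call a \emph{splitting} of $(X,\G,m)$ a pair $(\pi,\rho)$ of Borel factor maps onto systems of translation-bounded measures, the first with pure point diffraction and the second with continuous diffraction, such that $\Lambda=\pi(\Lambda)+\rho(\Lambda)$ almost everywhere. The two diffractions are not prescribed, so the following statement contains Theorem 1(ii).

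\begin{theo}
Any two splittings of a system of translation-bounded measures agree almost everywhere, and so have the same factor systems.
\end{theo}

\begin{proof}
Let $(\pi,\rho)$ and $(\pi',\rho')$ be splittings, with diffractions $(\alpha,\beta)$ and $(\alpha',\beta')$. Apply Lemma \ref{lem:fejer} to $\nu=\alpha+\beta+\alpha'+\beta'$. The countable set $\mathcal S$ carries $\alpha$ and is null for $\beta$. Hence $\widehat\sigma_n\to1$ $\alpha$-almost everywhere and $\widehat\sigma_n\to0$ $\beta$-almost everywhere. For almost every $\Lambda$,
\[
\Lambda*\sigma_n-\pi(\Lambda)=\pi(\Lambda)*(\sigma_n-\delta_0)+\rho(\Lambda)*\sigma_n .
\]
Apply $\N_\phi$ and use \eqref{eq:filter} in each of the two factor systems. By the triangle inequality and dominated convergence,
\[
\big\|\N_\phi(\,\cdot*\sigma_n)-\N_\phi\circ\pi\big\|_{L^2(m)}
\leqslant\big\|(\widehat\sigma_n-1)\,\widehat\phi\,\big\|_{L^2(\alpha)}+\big\|\widehat\sigma_n\,\widehat\phi\,\big\|_{L^2(\beta)}\longrightarrow0 .
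\]
The same holds for $\pi'$, with the same $\sigma_n$. Thus $\N_\phi\circ\pi=\N_\phi\circ\pi'$ almost everywhere. Letting $\phi$ run through the countable set $\mathcal D$ gives $\pi=\pi'$ almost everywhere, and then $\rho=\rho'$ almost everywhere. The image measures, and hence their supports, therefore coincide.
\end{proof}

\end{document}
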